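# Rigorous bounds on crystallization and demixing in supercooled hydrogen isotope mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixtures of parahydrogen and orthodeuterium are studied analytically, with the molecules vibrating harmonically about arbitrary amorphous or crystalline structures. A lower bound on the driving force for crystallization is proved for every concentration, temperature and mass ratio. With published kinetic energies as input, it shows that orthodeuterium increases the driving force in a randomly mixed glass. No fixed structure demixes above an explicit temperature, whereas the crystal is proved to have a miscibility gap at low positive temperature, without quantum exchanges.

---

In classical statistical mechanics, masses drop out of all configurational averages. Any influence of isotopic composition on the stability of a supercooled liquid is therefore either kinetic or quantum-mechanical. Parahydrogen (*p*-H₂) and orthodeuterium (*o*-D₂) offer a clean setting in which to separate the two. They interact through nearly the same potential, their masses differ by a factor of two, and exchanges are negligible [1].

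Kühnel *et al.* [2] found that liquid microjets of the mixture freeze up to three times more slowly than pure *p*-H₂, and attributed this to different effective molecular sizes. Boninsegni [3] then simulated 1,024 molecules down to $T=2$ K. At *o*-D₂ concentration $X=0.49$ he found no loss of localization, no structural sign of inhibited crystallization, and no demixing. Isotopic separation has since been reported in clusters [4], and simulations of 640-molecule clusters indicate that mixing actually favors crystalline order [5].

On the analytical side, Prigogine and collaborators concluded from zero-point energies that harmonic lattices separate into pure isotopes at $T=0$ [6]. They also identified a larger effect, due to the different molar volumes [7]. Separation has been predicted below roughly 3 K (see Ref. [5]). To our knowledge, however, there is no proof of a demixing transition at $T>0$, nor a bound on how much mixing can stabilize the liquid.

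Here we prove inequalities for all three properties examined in Ref. [3]. They hold at every concentration and for arbitrarily large samples, with no expansion in the mass difference and no mean-field approximation. The price is the harmonic description of the vibrations: the results are theorems about that model, and not about the Silvera–Goldman Hamiltonian of Refs. [3,5].

We set $\hbar=k_B=1$ and use the inherent-structure picture [8]. A *structure* is a mechanically stable configuration of $N$ sites, ordered or not. It has a mass-independent force-constant matrix $\Phi\ge0$, made of $3\times3$ blocks $\Phi_{ij}$. Site $i$ holds a light molecule ($\sigma_i=0$, $m_i=m_H$) or a heavy one ($\sigma_i=1$, $m_i=rm_H$, $r>1$). Intermediate masses are also used in the proofs.

Let $M$ be the diagonal mass matrix and $A=M^{-1/2}\Phi M^{-1/2}$. Let $\Omega$ be an upper bound, independent of $N$, on the frequencies of the pure light system. Then $0\le A\le\Omega^2$ for all the masses considered.

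The classical free energy consists of a part $E$ that is independent of $\sigma$, and a momentum term that depends only on $|\sigma|=\sum_i\sigma_i$. The momentum term is common to all structures and is dropped. A mode of frequency $\omega$ adds the quantum correction $T\ln[\sinh(\omega/2T)/(\omega/2T)]$. By the product formula for $\sinh$, these corrections sum to

$$F(\sigma)=T\sum_{n\ge1}\ln\frac{\det(\nu_n^2M+\Phi)}{\det(\nu_n^2M)},\qquad \nu_n=2\pi nT. \tag{1}$$

We begin with the local environment of a molecule. At each frequency $\nu=\nu_n$, put $R=\nu^2(\nu^2+A)^{-1}$ and $B=1-R$. The spectrum of $B$ lies in $[0,b_n]$, where $b_n=\Omega^2/(\nu_n^2+\Omega^2)$. Comparison with integrals gives $T\sum_n b_n\le\Omega/4$ and $T\sum_n b_n^2\le\Omega/8$. Differentiating Eq. (1), we find that the kinetic energy $K_j$ of molecule $j$ obeys

$$-\frac{\partial F}{\partial\ln m_j}=K_j-\tfrac32T=T\sum_n{\rm tr}\,B_{jj}\in[0,\tfrac34\Omega]. \tag{2}$$

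Now multiply another mass $m_i$ by $1+c$. The new $R_{jj}$ is the $jj$ block of $(R^{-1}+cP_i)^{-1}$, where $P_i$ projects on site $i$. By the Woodbury identity, $K_j$ changes by

$$c\,T\sum_n{\rm tr}\left[B_{ji}(1+cR_{ii})^{-1}B_{ij}\right]. \tag{3}$$

Since $0<R_{ii}\le1$, this has the sign of $c$. Thus *in any structure, substituting o-D₂ elsewhere never lowers the kinetic energy of a p-H₂ molecule.* The absence of reduced localization seen in Ref. [3] is an exact property of the model.

Letting $c\to0$ gives $\partial K_j/\partial\ln m_i=C_{ij}\equiv T\sum_n{\rm tr}\,B_{ji}B_{ij}$. With $\alpha$ a Cartesian index,

$$\sum_{i\ne j}{\rm tr}\,B_{ji}B_{ij}\le\sum_{\alpha}\left[(B^2)_{j\alpha,j\alpha}-(B_{j\alpha,j\alpha})^2\right]\le\tfrac34b_n^2,$$

because each bracket is the variance of a variable confined to $[0,b_n]$. Hence $\sum_{i\ne j}C_{ij}\le3\Omega/32$.

Let $\delta_i$ denote the value at $\sigma_i=1$ minus that at $\sigma_i=0$, and define the coupling

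$$J_{ij}(\sigma)=-\delta_i\delta_jF=\int_{m_H}^{rm_H}\delta_iK_j\;\frac{dm_j}{m_j}.$$

Flipping $\sigma_i$ corresponds to $c=r-1$ or $c=1/r-1$. In both cases $\|c(1+cR_{ii})^{-1}\|\le r-1$, where $\|\cdot\|$ is the operator norm. Eq. (3) then gives $0\le\delta_iK_j\le(r-1)C_{ij}$. Here $C_{ij}$ is evaluated before the flip, and so at the same masses for every $i$. Summing over $i$, we obtain for every $\sigma$

$$J_{ij}\ge0,\qquad\sum_{i\ne j}J_{ij}\le4T_+,\qquad T_+=\tfrac{3}{128}\,\Omega\,(r-1)\ln r . \tag{4}$$

The attraction between like mass defects, and determinant formulas such as Eq. (1), are well known [9]. What we need is that Eq. (4) holds uniformly over all structures and all arrangements of the other molecules.

We now come to crystallization. Represent the liquid by any finite family $\mathcal L$ of structures, and the crystal by one structure $\mathcal C$. Define

$$Z_{\mathcal L}(X)=\sum_{a\in\mathcal L}\ \sum_{|\sigma|=XN}e^{-[E_a+F_a(\sigma)]/T},$$

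and $Z_{\mathcal C}(X)$ likewise. The driving force per molecule for freezing at unchanged composition is $\Delta(X)=(T/N)\ln(Z_{\mathcal C}/Z_{\mathcal L})$.

The sites of a liquid are inequivalent, and we need a measure of this. In a given structure, convert all molecules from light to heavy, one at a time, in uniformly random order. Let $\xi_i$ be the mean change of $F$ when site $i$ is converted, and let $\bar\xi$ be the site average of the $\xi_i$. Put

$$\eta=\max_{a\in\mathcal L}\ \frac TN\sum_i\psi\!\left(\frac{|\xi_i-\bar\xi|}{T}\right),\qquad\psi(u)=e^u-1-u .$$

For a small spread, $\eta$ is approximately the variance of the $\xi_i$ divided by $2T$. Our main result is that, *for every $X$, $T$ and $r$,*

$$\Delta(X)\ \ge\ (1-X)\Delta(0)+X\Delta(1)-(2T_++\eta)\,X(1-X)-O(N^{-1/2}), \tag{5}$$

*with $T_+$ evaluated for the crystal. If the isotopes are frozen at random in the liquid, so that each $F_a$ is replaced by its average over arrangements, Eq. (5) holds with $\eta=0$.*

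To prove this, write $F^H$ and $F^D$ for the two pure values of $F$, and set $F^X=(1-X)F^H+XF^D$. Let $\langle\cdot\rangle_X$ be the average over independent $\sigma_i$ of mean $X$, and let $s=-X\ln X-(1-X)\ln(1-X)$.

Consider the crystal first. The function $X\mapsto\langle F\rangle_X$ has second derivative $-\sum_{i\ne j}\langle J_{ij}\rangle_X\ge-4NT_+$. Therefore

$$\langle F\rangle_X\le F^X+2NT_+X(1-X).$$

By Eq. (2), $|\delta_iF|\le\frac34\Omega\ln r$. The average of $F$ at exactly $|\sigma|=XN$ thus differs from $\langle F\rangle_X$ by $O(\sqrt N)$. Jensen's inequality and Stirling's formula give

$$\ln Z_{\mathcal C}(X)\ge Ns+(1-X)\ln Z_{\mathcal C}(0)+X\ln Z_{\mathcal C}(1)-\frac{2NT_+}{T}X(1-X)-O(\sqrt N). \tag{6}$$

For the liquid we use an argument of Shapley [10]. Fix a conversion order, and build $\sigma$ by following that order while skipping the sites with $\sigma_i=0$. Because $J_{ij}\ge0$, skipping sites can only raise each remaining increment of $F$. Averaging over orders gives

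$$F(\sigma)\ge F^H+\sum_i\xi_i\sigma_i=F^X+\sum_i(\xi_i-\bar\xi)(\sigma_i-X). \tag{7}$$

The equality uses $|\sigma|=XN$ and $N\bar\xi=F^D-F^H$.

Every such $\sigma$ has weight $e^{-Ns}$ in $\langle\cdot\rangle_X$. Since $|\sigma_i-X|\le1$, expansion of the exponential also gives

$$\langle e^{t(\sigma_i-X)}\rangle_X\le1+X(1-X)\psi(|t|)\le e^{X(1-X)\psi(|t|)}.$$

Inserting Eq. (7) and then dropping the constraint on $|\sigma|$, we get

$$\sum_{|\sigma|=XN}e^{-F(\sigma)/T}\le\exp\left[Ns-\frac{F^X}{T}+\frac{N\eta}{T}X(1-X)\right].$$

Summing over structures with Hölder's inequality yields

$$\ln Z_{\mathcal L}(X)\le Ns+(1-X)\ln Z_{\mathcal L}(0)+X\ln Z_{\mathcal L}(1)+\frac{N\eta}{T}X(1-X). \tag{8}$$

Subtracting Eq. (8) from Eq. (6) proves Eq. (5). For frozen random isotopes the last sum in Eq. (7) averages to zero, which removes $\eta$. ∎

To see what this implies for hydrogen, we calibrate the model with published values. The kinetic energy of *p*-H₂ is $K_{\mathcal L}\approx56$ K in the metastable liquid at density 0.023 Å⁻³ [3]. It is $K_{\mathcal C}\approx70$ K in the crystal at 0.0261 Å⁻³ [11]. We hold these densities fixed and treat the liquid at 2 K as a single glassy structure.

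For $T\ll\Omega$, the kinetic energies of the pure systems scale as $m^{-1/2}$. With $r=2$, Eq. (2) gives

$$\Delta(1)-\Delta(0)=2(1-r^{-1/2})(K_{\mathcal C}-K_{\mathcal L})\approx8.2\ {\rm K}.$$

The Debye relation $K=9\Omega/16$ gives $\Omega\approx124$ K and $2T_+\approx4.0$ K for the crystal. For a randomly mixed glass, Eq. (5) becomes

$$\Delta(X)-\Delta(0)\ \gtrsim\ X\,[\,8.2-4.0\,(1-X)\,]\ {\rm K}.$$

The mixture therefore has a *larger* driving force than pure *p*-H₂ at every concentration. At $X=0.49$ the gain is at least about 3 K, compared with $\Delta(0)\approx11$ K [12]. The sign survives a doubling of $\Omega$. Alternatively, it survives full equilibration of the isotopes among the sites, provided $\eta\lesssim4$ K. The gain comes from the contraction on freezing, since at a common density the two kinetic energies are close [12].

We turn to demixing. On a fixed structure, let the isotopes equilibrate with probability $\mu(\sigma)$ proportional to $w(\sigma)=e^{-F(\sigma)/T+h|\sigma|}$, where $h$ sets the composition. *If $T>T_+$, then for every structure, every $h$ and all real $a_i$,*

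$${\rm Var}\Big(\sum_ia_i\sigma_i\Big)\le\frac{\sum_ia_i^2}{4(1-T_+/T)}. \tag{9}$$

The proof is a standard coupling argument [13]. Let $Q$ be the Markov operator that resamples a uniformly chosen site from its conditional distribution. It is self-adjoint with respect to $\mu$. The conditional probability of $\sigma_i=1$ is $[1+e^{\delta_iF/T-h}]^{-1}$, and flipping $\sigma_j$ changes it by at most $J_{ij}/4T$.

Take two arrangements that differ only at $j$, and update the same site in both with the same random number. They coalesce if $j$ is chosen. By Eq. (4), their expected number of differences is therefore at most $\theta=1-(1-T_+/T)/N$. Hence $Q$ contracts the seminorm $\max_{j,\sigma}|\delta_jf|$ by the factor $\theta$, and every nonconstant eigenfunction has eigenvalue at most $\theta$. It follows that

$$(1-T_+/T)\,{\rm Var}f\le N\langle f(1-Q)f\rangle=\sum_i\langle{\rm Var}_if\rangle,$$

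where ${\rm Var}_i$ is the conditional variance at site $i$. For $f=\sum_i a_i\sigma_i$ we have ${\rm Var}_if\le a_i^2/4$, which proves Eq. (9). ∎

Concentration fluctuations are thus bounded at every wavelength, uniformly in $N$. In particular $d\langle X\rangle/dh$ is bounded, so there is no miscibility gap. For $K=56$ K the calibration above gives $T_+\approx1.6$ K, below all the temperatures of Ref. [3]. The volume-driven separation of Ref. [7] is not excluded, because it requires the structure to relax.

At lower temperature miscibility fails even without such relaxation. Consider periodic crystals whose sites are labelled by the torus $\mathbb Z_L^3$, and call two sites with adjacent labels a *bond*. We assume:

(a) Each coordinate line is shifted along itself by one step by some symmetry of the crystal that maps bonds to bonds.

(b) On every bond $\|\Phi_{ij}\|\ge\kappa>0$, independently of $L$.

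For fcc and bcc crystals, (a) holds with translations by nearest-neighbor primitive vectors. For hcp, take $L$ even, basal vectors $\mathbf a_1,\mathbf a_2$ at 60°, and the vertical layer spacing $\mathbf e$. The sites are

$$n_1\mathbf a_1+n_2\mathbf a_2+(-1)^{n_3}(\mathbf a_1+\mathbf a_2)/6+n_3\mathbf e .$$

Then (a) follows from the basal translations and the glide $(n_1,n_2,n_3)\mapsto(-n_2,-n_1,n_3+1)$. In all three cases bonds join nearest neighbors.

*Let $d=\kappa/(rm_H\Omega^2)$. For every $r>1$ and*

$$0<T\le T_-=\frac{\Omega\,d^{7/2}(\ln r)^2}{324\pi}, \tag{10}$$

*the infinite crystal has a miscibility gap containing $0.003\le X\le0.997$.*

The proof has three steps. The first is a lower bound on the coupling across a bond. An off-diagonal block of a symmetric matrix with spectrum in $[0,y]$ has norm at most $y/2$, as one sees by subtracting $y/2$ times the identity. Applied to $\Phi$, this gives $d\le1/(2r)$. Next, the matrix

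$$B-\frac{A}{\nu^2+\Omega^2}=\frac{A(\Omega^2-A)}{(\nu^2+A)(\nu^2+\Omega^2)}$$

has spectrum between $0$ and $\Omega^4/[4\nu^2(\nu^2+\Omega^2)]$. On a bond, $\|A_{ij}\|\ge d\Omega^2$. For $\nu\ge\nu_*=\Omega/(2\sqrt d)$ we therefore have

$$\|B_{ij}\|\ge\frac{\Omega^2}{\nu^2+\Omega^2}\left(d-\frac{\Omega^2}{8\nu^2}\right)\ge\frac{d\,\Omega^2}{6\nu^2}.$$

Since $d\ln r<1$, Eq. (10) implies $2\pi T\le\nu_*/4$. Hence

$$T\sum_{\nu_n\ge\nu_*}\nu_n^{-4}\ge\frac1{6\pi(\nu_*+2\pi T)^3}\ge\frac1{12\pi\nu_*^3},$$

and $C_{ij}\ge\Omega d^{7/2}/(54\pi)$. Integrating over $\ln m_i$ and $\ln m_j$ gives $J_{ij}(\sigma)\ge6T_-\ge6T$ on every bond.

The second step bounds the probability of an interface. The usual Peierls argument [14] is unavailable, because $F$ has long-range many-body terms and no symmetry between the species. We use instead the following theorem of Rinott and Saks, and of Aharoni and Keich [15].

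Given $\sigma^1,\dots,\sigma^k\in\{0,1\}^N$, let $\sigma^{[t]}_i$ be the $t$-th largest of $\sigma_i^1,\dots,\sigma_i^k$. If nonnegative functions satisfy $\prod_tf_t(\sigma^t)\le\prod_t\tilde f_t(\sigma^{[t]})$ for all such families, then

$$\prod_t\sum_\sigma f_t(\sigma)\le\prod_t\sum_\sigma\tilde f_t(\sigma).$$

Call a set $S$ of oriented bonds *balanced* if, on every coordinate line, as many of its bonds point forward as backward. Let $\mathcal E_S$ be the event that every bond of $S$ runs from a heavy molecule to a light one. We claim that, for balanced $S$ and every $h$,

$$\mu(\mathcal E_S)\le e^{-3|S|}. \tag{11}$$

Let $G$ be the finite group of site permutations generated by the symmetries in (a), and let $k=|G|$. For each $g\in G$ take an arrangement $\sigma^g\in\mathcal E_{gS}$, and sort this family site by site. Sorting preserves $\sum_g|\sigma^g|$.

Write $F=F_0+3TU$, where $U$ counts the bonds with unlike ends. On a bond $\delta_i\delta_jU=-2$, and otherwise it vanishes. The first step and Eq. (4) thus give $\delta_i\delta_jF_0\le0$ for all $i\neq j$. Consequently, replacing two arrangements by their sitewise maximum and minimum cannot increase the sum of their values of $F_0$. Sorting is a sequence of such replacements, so it does not increase the total of $F_0$.

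To treat $U$, consider an oriented bond $b$ and its reverse $\bar b$. Suppose that $n_b$ members of the family read (heavy, light) along $b$. Sorting lowers the number of unlike occurrences of this bond from $n_b+n_{\bar b}$ to $|n_b-n_{\bar b}|$, that is, by $2\min(n_b,n_{\bar b})$. Moreover,

$$n_b\ge q_b\equiv\#\{(g,e)\in G\times S:\ ge=b\}.$$

By balance and (a), $S$ splits into pairs in which each bond is a symmetry image of the reverse of the other. Hence $q_b=q_{\bar b}$. The $q_b$ sum to $k|S|$ over all oriented bonds, so sorting lowers the total of $U$ by at least $k|S|$.

The hypothesis of the theorem therefore holds with $f_g=e^{3|S|}\,w\,\mathbf 1_{\mathcal E_{gS}}$ and $\tilde f_t=w$. Since $\mu$ is invariant under $G$, its conclusion reads $[e^{3|S|}\mu(\mathcal E_S)]^k\le1$. This proves Eq. (11).

The third step counts contours in a coordinate plane. Draw a dual segment across each unlike bond in the plane, oriented with the heavy site on its left. Turning left wherever four segments meet gives noncrossing closed curves. Any collection of them with zero total winding crosses a balanced set of bonds.

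The windings of all the curves sum to zero, and disjoint noncontractible curves on a torus have equal or opposite windings. So if $\sigma_i\ne\sigma_j$ for two sites in the plane, one of two things happens. Either a contractible curve encloses $i$ or $j$, or there are two curves of opposite winding, each of length at least $L$. At most $\ell\,3^{\ell-1}$ oriented curves of length $\ell$ enclose a given site. By Eq. (11),

$$\mu(\sigma_i\ne\sigma_j)\le2\sum_{\ell\ge4}\ell\,3^{\ell-1}e^{-3\ell}+\Big(\sum_{\ell\ge L}4L^2\,3^{\ell-1}e^{-3\ell}\Big)^2<0.002$$

for large $L$. Any two sites are linked through two coordinate planes. With $X=|\sigma|/N$, we conclude that for every $h$

$$\langle X(1-X)\rangle=\frac1{2N^2}\sum_{i,j}\mu(\sigma_i\ne\sigma_j)\le0.002. \tag{12}$$

The functions $N^{-1}\ln\sum_\sigma w$ are convex, locally bounded and uniformly Lipschitz in $h$. Let $p(h)$ be any subsequential limit as $L\to\infty$. Wherever $p$ is differentiable, the Chernoff bound shows that $X$ concentrates at $p'(h)$. Eq. (12) then forces $p'<0.003$ or $p'>0.997$. Since $\delta_iF$ is uniformly bounded, $p'$ increases from 0 to 1 as $h$ runs over the real line. It must therefore jump across the whole interval, and this jump is the miscibility gap. ∎

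The demixing temperature of the rigid crystal thus lies between $T_-$ and $T_+$. Both scale as $\Omega(r-1)^2$ when $r\to1$, so this is its exact order. The constant in $T_-$ is far from optimal, amounting to microkelvins for hydrogen with nearest-neighbor springs. It establishes the existence of the transition and should not be read as an estimate. The second and third steps use only symmetry, $J_{ij}\ge0$ and the bound on bonds. They therefore apply to any lattice mixture with these properties, harmonic or not.

Two limitations remain. First, hydrogen is strongly anharmonic, so $\Phi$ must be read as an effective force-constant matrix and the values in kelvins as calibrated estimates. We have not proved that the driving force increases for the Silvera–Goldman model itself. Second, Eq. (5) concerns bulk free energies. It does not bound interfacial free energies or the rate at which molecules attach to a growing crystal.

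In summary, within the harmonic model the observations of Ref. [3] can be replaced by inequalities valid at all concentrations. Heavy molecules never reduce the kinetic energy of light ones. Mixing lowers the driving force for crystallization below its linear interpolation by at most $(2T_++\eta)X(1-X)$, which for a randomly mixed hydrogen glass is less than the gain from the heavier mass. Fixed structures remain miscible above $T_+$, while crystals demix below $T_->0$ for every mass ratio, without exchanges. These results point to interfacial or kinetic effects as the origin of the slowdown observed in Ref. [2].

## Acknowledgments

The sign of $J_{ij}$ is a form of the classical Hadamard–Fischer determinant inequality. The use of all symmetry images of an event in the proof of Eq. (11) is modelled on the chessboard estimates of Ref. [16], although reflection positivity is not needed here. No simulations were performed for this work.
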